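# The Exact Limit of Electric Field Effect Thermoelectric Films

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the largest thermoelectric figure of merit of a gated film at a given gate displacement $D$, for a parabolic band with elastic acoustic-phonon scattering. The optimization covers all thicknesses and confining potentials, and includes all subbands and intersubband transitions. The optimum is a sawtooth-shaped spectral conductivity, approached by an asymmetric double well. The classical field effect cannot surpass an ideally doped bulk sample, but the optimal film does. With the usual sign of the Seebeck coefficient, the best possible gain in power factor is exactly 3/2. With the sign reversed, the best gain grows linearly with $D$, and the best figure of merit grows as $\ln^2 D$. Explicit layer structures are given.

**INTRODUCTION**

A gate can supply a thin film with carriers without introducing dopants. Sandomirsky, Butenko, Levin and Schlesinger [1] proposed this electric field effect (EFE) as a route to better thermoelectrics. They assumed acoustic-phonon scattering and averaged the local bulk coefficients over the thickness. For thin PbTe films they obtained a figure of merit $M\ge2$. Later calculations treated particular gated nanowires [2,3], and attributed the gain over doped wires largely to the absence of impurity scattering [3]. Our benchmark is therefore a bulk sample with the best Fermi level and *no* impurity scattering. We denote its figure of merit by $M_0$.

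Size quantization was expected to surpass this benchmark [4], but it also increases the scattering rate [5]. Pshenai-Severin and Ravich [6] found that, for acoustic phonons, the two effects cancel in a square well. They concluded that a gain requires a scattering probability which decreases with momentum transfer. The well shape is nevertheless known to affect the mobility and the power factor [7]. To our knowledge, the optimum over all shapes has not been found.

A separate line of work optimizes the spectral conductivity directly. The answer is a delta function [8], or a boxcar or step when the height is bounded [9,10]. In the diffusive theory [10] that height is a free parameter. Here we derive the constraint from the Schrödinger equation and construct films which saturate it. The construction uses a known mechanism: the onset of scattering into a second band can reverse the Seebeck coefficient. This idea goes back to Mott, and has been developed for subbands [11], bulk semiconductors [12] and metals [13].

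Consider an undoped film $0<z<L$ between hard walls. Its electrons occupy $g$ equivalent, independent parabolic valleys, with mass $m$ in the plane and $m_z$ along the normal. We measure energies from the Fermi level in units of $k_BT$, and lengths in units of $\hbar/(2m_zk_BT)^{1/2}$. The subband edges $\varepsilon_1<\varepsilon_2<\dots$ and normalized wave functions satisfy

$$-\psi_n''+U\psi_n=\varepsilon_n\psi_n,\qquad \psi_n(0)=\psi_n(L)=0. \qquad (1)$$

The total potential $U(z)$ is any bounded function. It includes the gate field, the Hartree potential and a built-in band-edge profile. Any $U$ can be made self-consistent: it fixes the electron density and hence the electrostatic part, and the remainder is the required built-in profile. The gate displacement, summed over the two faces, is

$$D=D_0\nu,\qquad \nu=\sum_n\ln(1+e^{-\varepsilon_n}),\qquad D_0=\frac{egmk_BT}{\pi\hbar^2}. \qquad (2)$$

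Elastic scattering by bulk acoustic phonons is independent of angle, so relaxation times solve the Boltzmann equation exactly. At energy $x$, the rate in subband $n$ is $m\Xi^2k_BT/\hbar^3c_l$ times the inverse length [14]

$$\Gamma_n(x)=\sum_{k:\ \varepsilon_k<x}I_{nk},\qquad I_{nk}=\int_0^L r\,\psi_n^2\psi_k^2\,dz. \qquad (3)$$

Here $\Xi$ is the deformation potential and $c_l$ is the elastic constant. Phonons alone give $r=1$. We allow any bounded $r(z)\ge1$, which describes additional short-range disorder.

Each subband contributes $ge^2E_{\rm kin}\tau_n/\pi\hbar^2$ to the spectral sheet conductivity, where $E_{\rm kin}$ is the in-plane kinetic energy. The thickness-averaged spectral conductivity is therefore $\sigma_0\Phi(x)$, with

$$\Phi(x)=\frac{3}{2L}\sum_{n:\ \varepsilon_n<x}\frac{x-\varepsilon_n}{\Gamma_n(x)},\qquad \sigma_0=\frac{2ge^2\hbar c_l}{3\pi m\Xi^2}. \qquad (4)$$

In the same units, bulk material with reduced Fermi level $\eta$ has $\Phi=(x+\eta)_+$, where $y_+=\max(y,0)$. Define

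$$K_j=\int x^j\,\Phi\, w\,dx,\qquad w(x)=\frac1{4\cosh^2(x/2)},\qquad P=\frac{K_1^2}{K_0}.$$

Then $\sigma=\sigma_0K_0$ and $S=-(k_B/e)K_1/K_0$. The reduced power factor is $P$, and the reduced electronic thermal conductivity is $K_2-P$. Thus

$$M=\frac{\sigma S^2T}{\kappa_e+\kappa_L}=\frac{P}{K_2-P+1/B},\qquad B=\Big(\frac{k_B}{e}\Big)^2\frac{\sigma_0T}{\kappa_L}. \qquad (5)$$

The lattice conductivity $\kappa_L$ is held fixed in all comparisons.

Our result is expressed through the *sawtooth*

$$\Lambda_{s,a,b}(x)=s\,(x-a)\ \text{ for } a<x<b,\qquad \Lambda_{s,a,b}(x)=0\ \text{ otherwise},$$

where $a<b\le\infty$. *The supremum of $M$ over all films with displacement at most $D_0\nu$ is*

$$M_{\max}(\nu)=\sup\Big\{M[\Lambda_{3/2,a,b}]\ :\ (1+e^{-a})(1+e^{-b})\le e^{\nu}\Big\}. \qquad (6)$$

*The same formula holds for $P$.* The search over all potentials thus reduces to a search over two numbers. Equation (6) is an exact limit of the model just defined. Its relation to real materials is discussed after the test cases.

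**THE OPTIMAL FILM**

**a.** *The classical film.*

In the local theory of [1], each slice of the film is a bulk sample with a shifted Fermi level. Each slice therefore obeys $|\sigma S|\le(M_0\sigma\kappa/T)^{1/2}$. Averaging over the thickness and using the Cauchy–Schwarz inequality gives

$$\frac{\langle\sigma S\rangle^2\,T}{\langle\sigma\rangle\langle\kappa\rangle}\le M_0. \qquad (7)$$

Circulating currents only add to $\kappa$. If holes are present, their contribution to $\langle\sigma S\rangle$ opposes that of the electrons. Discarding the carrier type with the smaller contribution then raises $M$, so (7) holds with the larger of the two values of $M_0$.

This is a simple case of the bound for composites [15]. For given material constants, a film with $M>M_0$ surpasses every design within the theory of [1].

**b.** *A bound on the slope.*

Fix $x>\varepsilon_1$ and put $\rho(z)=\sum_{\varepsilon_k<x}\psi_k^2(z)$, which is positive inside the film. Then $\Gamma_n=\int r\rho\,\psi_n^2\,dz$, and the Cauchy–Schwarz inequality gives

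$$1=\Big(\int\psi_n^2\,dz\Big)^2\le\Gamma_n\int\frac{\psi_n^2}{r\rho}\,dz.$$

On summing over the open subbands, $\rho$ cancels:

$$\sum_{\varepsilon_n<x}\frac1{\Gamma_n(x)}\le\int_0^L\frac{dz}{r}\le L. \qquad (8)$$

Between subband edges, $\Phi$ is therefore linear with slope at most 3/2. At an edge the new term in (4) starts from zero, while the other rates increase. Hence $\Phi$ can jump only downward, and

$$\Phi(x)-\tfrac32x\ \text{ is nonincreasing},\qquad 0\le\Phi(x)\le\tfrac32(x-\varepsilon_1)_+. \qquad (9)$$

Below the second edge, $\Phi=s_1(x-\varepsilon_1)_+$ with $s_1=3/(2LI_{11})$. A clean square well has $I_{11}=3/(2L)$ and $s_1=1$, which is the cancellation found in [6].

**c.** *No film is better than a sawtooth.*

*For every film there is a sawtooth with $s\le3/2$, $a\ge\varepsilon_1$ and $b\ge\varepsilon_2$ which has the same $\sigma$, the same $S$, and no larger $\kappa_e$.*

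We construct a continuous path of sawteeth, all with the film's value of $K_0$, and compare the higher moments by counting sign changes (cf. [16]). Let

$$k(a,b)=\int_a^b(x-a)\,w\,dx.$$

This function increases strictly with $b$. It decreases strictly from $\infty$ to $0$ as $a$ runs from $-\infty$ to $b$. The equation $\frac32k(a,b)=K_0$ thus defines a continuous increasing function $a(b)$. By (9), $a(\infty)\ge\varepsilon_1$.

On the first leg of the path we keep $s=3/2$ and $a=a(b)$. We lower $b$ from $\infty$ until either $a=\varepsilon_1$ or $b=\varepsilon_2$.

If $a$ is still above $\varepsilon_1$, we add a second leg. Here we keep $b=\varepsilon_2$ and lower $a$ to $\varepsilon_1$, with $s=K_0/k(a,\varepsilon_2)\le3/2$. On this leg $s\ge s_1$, because

$$K_0\ge s_1k(\varepsilon_1,\varepsilon_2)\ge s_1k(a,\varepsilon_2).$$

For any sawtooth on the path put $\Delta=\Phi-\Lambda$, so that $\int\Delta\,w\,dx=0$. Outside $(a,b)$ we have $\Delta\ge0$. Inside, $\Delta$ is nonincreasing. This follows from (9) on the first leg, and from $s\ge s_1$ on the second. Hence there is a finite $x_0\in[a,b)$ such that

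$$\Delta\ge0\ \ (x<x_0),\qquad \Delta\le0\ \ (x_0<x<b),\qquad \Delta\ge0\ \ (x>b). \qquad (10)$$

At the start of the path $b=\infty$, so $\int(x-x_0)\Delta\,w\,dx\le0$. This means

$$K_1[\Phi]\le K_1[\Lambda_{3/2,\,a(\infty),\,\infty}]. \qquad (11)$$

Equality forces $\Delta=0$, in which case nothing remains to be proved. We also have $\Delta=0$ if $a(\infty)=\varepsilon_1$, by (9). In all other cases (11) is strict and the path ends at a finite $b$.

At the end of the path $a=\varepsilon_1$. There $\Delta$ vanishes for $x\le a$ and is continuous at $a$, so $\Delta\le0$ for all $x<b$. It follows that $\int(x-b)\Delta\,w\,dx\ge0$, or $K_1[\Phi]\ge K_1[\Lambda]$.

By continuity, some sawtooth on the path has finite $b$ and matches both $K_0$ and $K_1$. For this sawtooth, (10) gives

$$K_2[\Phi]-K_2[\Lambda]=\int(x-x_0)(x-b)\,\Delta\,w\,dx\ge0,$$

which proves the statement.

Raising $s$ to 3/2 multiplies all $K_j$ by a common factor, and cannot lower $P$ or $M$. Since $a\ge\varepsilon_1$ and $b\ge\varepsilon_2$, Eq. (2) gives $(1+e^{-a})(1+e^{-b})\le e^\nu$. The right side of (6) is therefore an upper bound.

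**d.** *Every such sawtooth is a limit of films.*

*For any $0<s\le3/2$ and $a<b$, there are films with phonon scattering alone whose $K_0,K_1,K_2$ tend to those of $\Lambda_{s,a,b}$, while $e^\nu\to(1+e^{-a})(1+e^{-b})$.*

It suffices to treat finite $b$. We join three regions and rescale them afterwards.

The *main well* has unit width. Its potential is $-(\pi/2\delta)^2$ in two edge layers of width $\delta\le1/2$, and zero between them. Between hard walls, its ground state has zero energy. The wave function is proportional to $\sin(\pi z/2\delta)$ in the first layer, constant in the middle, and symmetric. Calling the normalized function $\varphi$, we find

$$J\equiv\int\varphi^4dz=\frac{1-5\delta/4}{(1-\delta)^2}. \qquad (12)$$

The *barrier* has width $h$ and height $V$.

The *side well* has width $u$ and potential $t-\pi^2/u^2$. Between hard walls, its ground state $\chi$ has energy $t$ and $\int\chi^4dz=3/(2u)$. We allow a constant disorder weight $r$ in this well only, and put $R=3r/(2uJ)$. The total width is $L'=1+h+u$.

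Let $V\to\infty$ while $t$ tends to a finite limit. By the min–max principle, each level lies below the corresponding level of the two isolated wells. Thus $\int\psi_n'^2dz$ and $V\int_{\rm barrier}\psi_n^2dz$ remain bounded. By the Arzelà–Ascoli theorem, subsequences of the $\psi_n$ converge uniformly. The limits are orthonormal, vanish on the barrier, and satisfy (1) in each well. They are therefore eigenfunctions of the isolated pair. Together with the upper bound, this shows that the levels converge to those of the pair.

The weight of $\psi_1$ in the side well consequently tends to 0 for $t=1$, and to 1 for $t=-1$. This weight is continuous in $t$. Given $0<p<1$, we can thus choose $t=t(V)\in(-1,1)$ so that it equals $p$ for every large $V$. Then $t(V)\to0$, since any other limit point would give weight 0 or 1. Up to signs,

$$\psi_1\to\sqrt{1-p}\,\varphi+\sqrt p\,\chi,\qquad \psi_2\to\sqrt p\,\varphi-\sqrt{1-p}\,\chi .$$

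The overlap integrals become

$$I_{11}\to J[(1-p)^2+p^2R],\quad I_{12}\to Jp(1-p)(1+R),\quad I_{22}\to J[p^2+(1-p)^2R].$$

The first two levels tend to zero, and the third has a positive limit. Also $\varepsilon_n\ge(n\pi/L')^2+\min U$, with $\min U$ bounded. Hence $\varepsilon_n-\varepsilon_1\ge Cn^2$ for all $n\ge3$, with $C>0$ independent of large $V$.

Now replace $U(z)$ by $\theta^{-2}U(z/\theta)+{\rm const}$, choosing $\theta$ and the constant so that $\varepsilon_1=a$ and $\varepsilon_2=b$. The products $LI_{nk}$ are unchanged. Since $\theta\to0$, the subbands with $n\ge3$ recede to infinity, and the bound $Cn^2$ shows that their total charge vanishes. Equation (4) tends to

$$\Phi(x)=\frac{3}{2L'J}\times\begin{cases}\dfrac{x-a}{(1-p)^2+p^2R}, & a<x<b,\\[3mm] \dfrac{x-a}{1-p+pR}+\dfrac{x-b}{p+(1-p)R}, & x>b.\end{cases} \qquad (13)$$

Finally, take $r=1$ and let $u,\delta\to0$, so that $R\to\infty$ and $J\to1$. Choose $p=R^{-2/3}$ and let $h\to3/(2s)-1$. Because $p^2R\to0$, the side well causes no extra scattering below $b$. Because $pR\to\infty$, it suppresses conduction above $b$. Thus $\Phi\to\Lambda_{s,a,b}$. At each step, (9) gives dominated convergence of the $K_j$. This proves the statement.

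A small upward shift of $a$ and $b$ makes the charge constraint in (6) strict, and changes $M$ and $P$ arbitrarily little. Every admissible sawtooth is therefore approached by films with displacement at most $D_0\nu$. This completes the proof of (6).

**TEST-CASE CALCULATIONS**

The moments of a sawtooth follow from the integrals $A_j(y)=\int_y^\infty x^jw\,dx$:

$$K_j=s\,\big[A_{j+1}(a)-A_{j+1}(b)-aA_j(a)+aA_j(b)\big]. \qquad (14)$$

Negative energies are handled by the symmetry $w(-x)=w(x)$. For $j=0,1,2,3$,

$$A_j(1)=0.26894,\ 0.58220,\ 1.57276,\ 5.35600,$$
$$A_j(2)=0.11920,\ 0.36533,\ 1.24655,\ 4.84770.$$

**a.** *Heat carried by the lattice.*

When $\kappa_e$ is neglected, $M=BP$. The bulk optimum has the standard value $P_0=4.06$, reached at $\eta=0.67$.

Suppose first that $S$ has the usual sign, so that $K_1\ge0$. The sawtooth in (11) has the film's $K_0$, and is 3/2 times a bulk spectral conductivity. Hence

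$$P\le\tfrac32P_0. \qquad (15)$$

The constant is sharp. It is approached with $a=-0.67$ and $b=\infty$, which requires $\nu\approx1.08$.

For the reversed sign we use the identity

$$P=\max_y\int4y(x-y)\,\Phi\,w\,dx. \qquad (16)$$

If $\Phi\le H$, keeping only the positive part of the integrand gives the known step-function bound [9,10]

$$P\le C_*H,\qquad C_*=\max_{y>0}\,4y\ln(1+e^{-y})=1.2654, \qquad (17)$$

where the maximum is at $y=1.145$. When $K_1<0$, deleting the part of $\Phi$ at $x>0$ raises $P$. By (9) and (2), the remainder is at most $\frac32|\varepsilon_1|\le\frac32\nu$. Hence $P\le\frac32C_*|\varepsilon_1|$ for this sign, and for either sign

$$P_{\max}(\nu)\le\tfrac32\max(P_0,\ C_*\nu). \qquad (18)$$

In particular, $P_{\max}/P_0$ equals 3/2 throughout $1.1\le\nu\le3.2$.

For a lower bound take $a=-\alpha$ and $b=-y$, with $\alpha>y>0$. Reflecting $x$ and using (16), we obtain

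$$P\ge6y\int_y^\infty(\alpha-x)(x-y)\,w\,dx=6y\big[\alpha\ln(1+e^{-y})-A_2(y)+yA_1(y)\big].$$

Extending the integral beyond $\alpha$ has added only a negative term. The charge constraint allows $\alpha=\nu-O(1)$, so the maximizing $y$ of (17) gives

$$P_{\max}(\nu)=\tfrac32C_*\nu+O(1). \qquad (19)$$

For $\nu\ge7$ the choice $y=1$, $\alpha=\nu-1.32$ is admissible. It gives the explicit bounds

$$0.462\,\frac{D}{D_0}-2.1\ \le\ \frac{P_{\max}}{P_0}\ \le\ 0.468\,\frac{D}{D_0}. \qquad (20)$$

In [1], $M$ passes through a maximum as $D$ increases. With an optimized potential it keeps growing.

It was suggested in [1] that other scattering mechanisms would raise $M$ at a given mobility. At fixed phonon coupling, no additional *elastic* mechanism can improve the leading term of (19). At each energy the conductivity is proportional to $\max_f[2(v,f)-(f,\hat Cf)]$, where $v$ is the velocity and $\hat C$ is the collision operator. Adding a nonnegative operator to $\hat C$ cannot increase it, so $\Phi\le\frac32(\nu+x_+)$ still holds.

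We can then split $\Phi$ into a part below $\frac32\nu$ and a part below $\frac32x_+$. By (16), $P$ is subadditive. Using (17) for the first part and $P\le K_2$ for the second gives $P\le\frac32C_*\nu+\frac32A_3(0)$, where $A_3(0)=5.41$.

**b.** *Electronic heat conduction included.*

For every fixed $B$,

$$M_{\max}=(1+o(1))\,\ln^2(D/D_0)\qquad\text{as } D\to\infty. \qquad (21)$$

To prove this, let $\bar x$ and $W$ be the mean and variance of $x$ under the weight $\Phi w$. Equation (5) becomes

$$M=\frac{\bar x^2}{W+1/(BK_0)}.$$

Consider sawteeth of slope 3/2 with $b\to-\infty$ and $b-a\to\infty$. The variable $\xi=b-x>0$ has a density proportional to

$$\Big(1-\frac{\xi}{b-a}\Big)_+\frac{e^{-\xi}}{(1+e^{b-\xi})^2}.$$

Dominated convergence gives

$$K_0\sim\tfrac32(b-a)e^b,\qquad \bar x=b-1+o(1),\qquad W\to1.$$

The choice $a=-\nu/2$, $b=-\ln\nu+\ln\ln\nu$ is admissible for large $\nu$. It gives $K_0\to\infty$ and $M\sim\ln^2\nu$.

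Conversely, take any admissible sawteeth with $M\to\infty$. Then $P\ge M/B\to\infty$. By the bounds of the preceding subsection, the sign is eventually reversed, $a\to-\infty$, and $b-a\to\infty$.

Suppose $b$ stayed bounded below along a subsequence. The weight is proportional to $(1+x/|a|)w$ on $(a,b)$, so a further subsequence would tend to $w$ or to a truncation of $w$. This limit has a finite mean and a positive variance, and $M$ would stay bounded. Hence $b\to-\infty$.

Now $P\le K_2\le\frac32\nu A_2(|b|)$, and $A_2(y)\sim y^2e^{-y}$. These relations force $|b|\le(1+o(1))\ln\nu$. Since $M\le\bar x^2/W$, Eq. (21) follows.

As an illustration take $B=0.4$, for which $M_0=1.02$. Equation (14) gives the values below. Each sawtooth row is a lower bound on $M_{\max}$ at its displacement.

| Spectral conductivity | $D/D_0$ | $P$ | $K_2-P$ | $M$ |
|---|---|---|---|---|
| bulk, $\eta=-0.5$ | – | 3.58 | 1.00 | 1.02 |
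| $a=1,\ b=\infty$ | 0.31 | 4.70 | 0.98 | 1.35 |
| $a=-10,\ b=-1$ | 11.3 | 12.86 | 2.71 | 2.47 |
| $a=-10,\ b=-2$ | 12.1 | 10.51 | 0.92 | 3.07 |
| $a=-20,\ b=-2$ | 22.1 | 27.29 | 2.84 | 5.11 |

At 300 K, $D_0=1.73\,(gm/m_e)\ \mu{\rm C/cm^2}$, where $m_e$ is the free-electron mass.

**c.** *Relation to Bi and PbTe.*

The table gives limits of the model, and is not a prediction for either material. Their valleys are anisotropic, and at room temperature their bands are strongly nonparabolic $10k_BT$ above the edge. Equations (1)–(5) also omit holes, inelastic scattering and phonon confinement. Heat flow through the gate and dielectric must be counted in $\kappa_L$.

In addition, the Boltzmann description requires $\hbar/\tau_n$ to be small compared with $k_BT$ and the subband spacing. This condition and the finite band offsets of real materials limit how closely the supremum can be approached.

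**EFE DEVICE CONFIGURATIONS**

The limiting films contain arbitrarily thin and deep layers. The following structures show how much of the gain survives with less extreme choices.

**a.** *Three-layer well.* Use the main well alone, with $\delta=1/5$. Equation (12) gives $s_1=3/(2J)=1.28$.

At unit width and energy 15, the solution of (1) leaving the wall is $\sin(8.757z)$. It remains positive up to the centre, where its value is $0.018$. By Sturm's theorem, $\varepsilon_2-\varepsilon_1>15/L^2$.

Take $L^2=1.5$ and $\varepsilon_1=-1$, so that $\varepsilon_2>9$. In (16) choose $y=0.87$ and discard the positive contribution from $x>9$. The result is

$$P\ge5.09>1.25\,P_0.$$

No limit has been taken here. For $m_z=0.04\,m_e$ at 77 K, the film is 14.7 nm thick, with edge layers 2.9 nm wide and 0.27 eV deep. Confinement can thus give a gain even when the scattering probability is independent of momentum transfer. The conclusion of [6] does not extend to general well shapes.

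**b.** *Double well with a disordered side layer.* A large $R$ can be obtained by alloying the side well as well as by narrowing it. Pairs of clean and disordered channels are familiar from velocity-modulation and resistance-resonance devices [17].

Take $\delta=1/5$ and $h=u=0.1$, with $r\approx7.8$ chosen to give $R=100$. Set $p=1/20$, $a=-20$ and $b=-1$. In the high-barrier limit (13), $K_0=6.731$ and $K_1=-6.469$, in units of $3/(2L'J)$. Hence $P=1.63\,P_0$, which exceeds the ceiling (15) for the usual sign.

The ideal sawtooth with the same edges gives $7.8\,P_0$, so the approach to the limit is slow. At this value of $R$ the electronic heat conduction is still large, and the gain carries over to $M$ only when the lattice dominates $\kappa$.

**c.** *Thermoelement with one carrier type.* The two-arm element of [1] uses electrons in one arm and holes in the other. Structures **a** and **b** both contain only electrons, yet the first has $S<0$ and the second has $S>0$. Together they form a thermocouple from a single conduction band, and each arm has a power factor above the bulk optimum.
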